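\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cC{{\mathcal C}} \def\cH{{\mathcal H}} \def\cJ{{\mathcal J}}
\def\wt#1{{\widetilde #1}} \def\wh#1{{\widehat #1}}
\def\eps{\varepsilon}
\def\uphar{{\upharpoonright\,}}
\DeclareMathOperator{\RE}{Re} \DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ran}{ran} \DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\dom}{dom} \DeclareMathOperator{\mul}{mul}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
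\numberwithin{equation}{section}

\begin{document}

\title[Couplings of arbitrary boundary relations]
{Couplings and generalized resolvents\\ for arbitrary boundary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling method and the Kre\u{\i}n-Naimark formula describe all
selfadjoint exit space extensions of a symmetric operator, provided that
the operator is equipped with an ordinary boundary triplet. This
hypothesis is removed. For an arbitrary boundary relation, every
selfadjoint extension is shown to be the Abel limit of the coupling with
one fixed boundary relation in the exit space. Hence the
Kre\u{\i}n-Naimark formula, summed in the sense of Abel, produces all
generalized resolvents. The limit can be dispensed with precisely when
the boundary relation has a closed domain. The proof shows that a
coupling which is not of Fredholm type can be made to converge to any
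prescribed extension by an arbitrarily small trace class perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed symmetric operator or relation in a separable Hilbert
space $\sH_1$. Suppose for the moment that $A$ has equal defect numbers,
and fix an ordinary boundary triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$
with $A_0=\ker\Gamma_0$, $\gamma$-field $\gamma(\cdot)$, and Weyl function
$M(\cdot)$. The generalized resolvents of $A$ are the compressions
$R_\lambda=P_{\sH_1}(\wt A-\lambda)^{-1}\uphar\sH_1$, where $\wt A$ is a
selfadjoint extension of $A$ in some space $\sH_1\oplus\sH_2$. They
correspond bijectively to the Nevanlinna families $\tau(\cdot)$ in $\cH$
through the Kre\u{\i}n-Naimark formula
\begin{equation}\label{KN}
 R_\lambda=(A_0-\lambda)^{-1}
 -\gamma(\lambda)(M(\lambda)+\tau(\lambda))^{-1}\gamma(\bar\lambda)^*;
\end{equation}
see \cite{LT,DM91,DM95}. Derkach, Hassi, Malamud, and de Snoo
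\cite{DHMS09} derived \eqref{KN} from a coupling construction, based on
the following notion.

\begin{definition}[\cite{DHMS06}]\label{BR}
Let $\cH$ be a Hilbert space. A linear relation $\Gamma$ from $\sH_1^2$ to
$\cH^2$ is a \emph{boundary relation} for $A^*$ if $\dom\Gamma$ is dense
in $A^*$ and $\Gamma$ consists of exactly those pairs
$\{\{g,g'\},\{k,k'\}\}$ for which
\[
 (f',g)-(f,g')=(h',k)-(h,k')\quad\text{for all }
 \{\{f,f'\},\{h,h'\}\}\in\Gamma.
\]
Its \emph{Weyl family} is
$M(\lambda)=\{\wh h:\,\{\{f,\lambda f\},\wh h\}\in\Gamma\text{ for some }f\}$,
$\lambda\in\dC\setminus\dR$.
\end{definition}

Ordinary boundary triplets are the boundary relations with
$\ran\Gamma=\cH^2$ or, equivalently, the single-valued ones with closed
domain. Theorems 6.3, 7.1, and 7.2 of \cite{DHMS09} show that $\tau$ in
\eqref{KN} is the Weyl family of a boundary relation $\chi$ from $\sH_2^2$
to $\cH^2$, and that $\wt A$ is the coupling
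\begin{equation}\label{coupl0}
 \bigl\{\,\wh f_1\oplus\wh f_2:\ \{\wh f_1,\{h,h'\}\}\in\Gamma,\
 \{\wh f_2,\{h,-h'\}\}\in\chi\,\bigr\}.
\end{equation}
This extended the construction of \cite{DHMS00} to arbitrary $\chi$. The
relation $\Gamma$, however, has to be an ordinary boundary triplet.
That excludes, for instance, the Dirichlet and Neumann traces of an
elliptic operator with $\cH=L^2(\partial\Omega)$.

Later work on more general $\Gamma$ has taken two directions. In the
first, one studies extensions contained in $\dom\Gamma$. Sufficient
conditions for their selfadjointness are given in \cite{BL,BLLR}, and
Kurula, Zwart, van der Schaft, and Behrndt \cite{KZSB} decided, in the
language of Dirac structures, when a composition such as \eqref{coupl0} is
selfadjoint. Derkach, Hassi, and Malamud \cite{DHM} established
Kre\u{\i}n's formula for unitary boundary triplets, as an identity
between relations, for extensions contained in $\dom\Gamma$. That
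boundary conditions may miss some extensions when $\Gamma$ is unbounded was
already known to Calkin \cite{Cal}; see \cite{HW}. In the second
direction all extensions are reached, but only after $\Gamma$ and $M$ have
been replaced by regularized ones \cite{Gr,GM,BM,DHM}. Modified triplets
are also used in \cite{Mog} to treat unequal defect numbers.

The aim here is to reach all selfadjoint extensions with the
\emph{given} $\Gamma$, $M$, and $\cH$, without any assumption on $\Gamma$
or on the defect numbers. This becomes possible when the coupling
condition in \eqref{coupl0} is damped by a scalar $\eps>0$, which is then
sent to zero.

Section~\ref{prel} contains the background material. Section~\ref{coup}
is devoted to couplings. Its main result, Theorem~\ref{main}, states that
every selfadjoint extension of $A$ in $\sH_1\oplus\sH_2$ is the strong
resolvent limit of the damped couplings of $\Gamma$ with a single boundary
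relation $\chi$ in $\sH_2$. If $\dom\Gamma$ is closed, no damping is needed. If
it is not closed, then even the closures of the couplings \eqref{coupl0} do
not suffice. Behind this lies an alternative (Theorem~\ref{alt}): either
$\Gamma$ and $\chi$ form a Fredholm pair and \eqref{coupl0} is
selfadjoint, or every selfadjoint extension can be obtained from an
arbitrarily small trace class perturbation of $\chi$.

In Section~\ref{res} the generalized resolvents are described for an
arbitrary boundary relation (Theorem~\ref{genres}). When the Weyl function
has bounded values, they are exactly the limits
\begin{equation}\label{KNeps}
 R_\lambda=(A_0-\lambda)^{-1}-\slim_{\eps\downarrow0}
 \gamma(\lambda)(M(\lambda)+\tau(\lambda)+i\eps)^{-1}\gamma(\bar\lambda)^*,
 \quad\lambda\in\dC_+,
\end{equation}
with $\tau$ a Nevanlinna family in $\cH$ (Theorem~\ref{bounded}). For an
ordinary boundary triplet this is \eqref{KN}. The results already have content for canonical extensions: every selfadjoint realization of the Laplacian on
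a smooth bounded domain is the limit of the boundary conditions
$f+(B+i\eps)\partial_\nu f=0$, where $B$ is a fixed selfadjoint operator in
$L^2(\partial\Omega)$ of arbitrarily small trace norm. The section ends
with an admissibility criterion for \eqref{KNeps}.

\section{Preliminaries}\label{prel}

All Hilbert spaces are separable. The bounded everywhere defined operators
in $\cH$ form the set $[\cH]$, and $\|\cdot\|_1$ is the trace norm. Put
$\wt\sH=\sH_1\oplus\sH_2$, where $\sH_2=\{0\}$ is allowed, and let $P_j$ be
the orthogonal projection onto $\sH_j$. The defect subspaces of $A$ are
$\sN_{\pm i}=\sH_1\ominus\ran(A\pm i)$.

\subsection{Cayley transforms and generalized resolvents}

The Cayley transform of a linear relation $H$ is
\[
 \cC(H)=\{\,\{f'-if,f'+if\}:\,\{f,f'\}\in H\,\}.
\]
It takes symmetric relations to isometric operators, selfadjoint relations
to unitary operators, and maximal accumulative relations
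($\IM(f',f)\le0$) to everywhere defined contractions. The inverse
transform does the reverse. If $C=\cC(H)$ is an everywhere defined
contraction, $\lambda\in\dC_+$, and $\zeta=(\lambda-i)/(\lambda+i)$, then
the solution $\{f,f'\}\in H$ of $f'-\lambda f=g$ is given by
\begin{equation}\label{cay}
 x:=f'-if=\frac{2i}{\lambda+i}(I-\zeta C)^{-1}g,\qquad f=\frac{Cx-x}{2i}.
\end{equation}
For maximal accumulative relations, strong convergence of
$\cC(H_\eps)$ to $\cC(H)$ is therefore equivalent to strong convergence of
$(H_\eps-\lambda)^{-1}$ to $(H-\lambda)^{-1}$ for all $\lambda\in\dC_+$.
It will be denoted by $H_\eps\to H$.

Since $R_{\bar\lambda}=R_\lambda^*$, generalized resolvents are considered
on $\dC_+$ only. By the theorem of \v{S}traus \cite{Str} (for relations see
\cite{DdS} and \cite[Chapter~4]{BHS20}), a holomorphic function
$R:\dC_+\to[\sH_1]$ is a generalized resolvent of $A$ if and only if
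\begin{equation}\label{straus}
 R_\lambda(f'-\lambda f)=f,\qquad
 \IM(R_\lambda g,g)\ge\IM\lambda\,\|R_\lambda g\|^2
\end{equation}
for all $\{f,f'\}\in A$, $g\in\sH_1$, $\lambda\in\dC_+$. These conditions
give $\|R_\lambda\|\le1/\IM\lambda$. Hence, by Vitali's theorem, pointwise
strong limits of generalized resolvents are generalized resolvents.

\subsection{Boundary relations and unitary colligations}

Two results of \cite{DHMS06} will be used. First, a relation $\Gamma$ from
$\sH_1^2$ to $\cH^2$ is a boundary relation for $(\ker\Gamma)^*$ if and
only if its main transform
\[
 \cJ(\Gamma)=\{\,\{f\oplus h,f'\oplus(-h')\}:\,
 \{\{f,f'\},\{h,h'\}\}\in\Gamma\,\}
\]
is selfadjoint in $\sH_1\oplus\cH$. Second, the Weyl families of boundary
relations with values in $\cH^2$ are exactly the elements of the class
$\wt R(\cH)$ of Nevanlinna families. These are the families of relations $\tau(\lambda)=\tau(\bar\lambda)^*$ which are maximal dissipative on
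$\dC_+$ and for which $(\tau(\lambda)+i)^{-1}$ is holomorphic there.

From now on $\Gamma$ is an arbitrary boundary relation for $A^*$, so that
$\ker\Gamma=A$. Its domain is denoted by $T$ and its Weyl family by $M$. As
in \cite{BHS09}, the formula
\begin{equation}\label{U}
 U\begin{pmatrix}f'-if\\ h'+ih\end{pmatrix}
 =\begin{pmatrix}f'+if\\ h'-ih\end{pmatrix},
 \qquad\{\{f,f'\},\{h,h'\}\}\in\Gamma,
\end{equation}
defines a unitary operator $U=(U_{jk})_{j,k=1}^2$ in $\sH_1\oplus\cH$.
Indeed, it differs from $\cC(\cJ(\Gamma))$ only by the sign of the
$\cH$-components.

\begin{lemma}\label{Ulem}
The operator $U$ has the following properties:
\begin{enumerate}
\item $U_{22}=I-2i(M(i)+i)^{-1}$ and $\cC(A)=U_{11}\uphar\ker U_{21}$;
\item $\cran U_{12}=\sN_i$, $\cran U_{21}^*=\sN_{-i}$,
$U_{11}\sN_{-i}\subset\sN_i$, and $U_{11}^*\sN_i\subset\sN_{-i}$;
\item $\cC(T)=\{\{x,x'\}:\,x'-U_{11}x\in\ran U_{12}\}$; in particular, $T$
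is closed if and only if $\ran U_{12}$ is closed;
\item $\mul\Gamma=\{0\}$ if and only if $\ker U_{12}=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $f'=if$, respectively $h=h'=0$, in \eqref{U}. The second choice
shows that $\ker U_{21}=\ran(A-i)$ and $\ker U_{12}^*=\ran(A+i)$, and that $U$
maps the first of these subspaces onto the second. Taking orthogonal
complements gives (ii). Statements (iii) and (iv) are read off from
\eqref{U}.
\end{proof}

\section{Orthogonal couplings}\label{coup}

\subsection{Damped couplings}

Let $\chi$ be a boundary relation from $\sH_2^2$ to $\cH^2$ with Weyl
family $\tau$, and put $V=\cC(\cJ(\chi))$. Thus
\[
 V\begin{pmatrix}f'-if\\ -k'-ik\end{pmatrix}
 =\begin{pmatrix}f'+if\\ -k'+ik\end{pmatrix},
 \qquad\{\{f,f'\},\{k,k'\}\}\in\chi,
\]
and $V_{22}=I-2i(\tau(i)+i)^{-1}$. Every unitary operator in
$\sH_2\oplus\cH$ arises in this way from exactly one $\chi$. The distance
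between two boundary relations is defined as
$\varrho(\chi,\chi')=\|V-V'\|_1\in[0,\infty]$.

For $z\in\dC$ let $\Phi_z$ be the rotation of $\cH^2$ given by
\[
 \Phi_z\{k,k'\}=\{k\cos z-k'\sin z,\ k\sin z+k'\cos z\}.
\]

\begin{definition}
For $z\in\dC$ let $\wt A_\chi(z)$ be the set of all
$\wh f_1\oplus\wh f_2$ such that
\begin{equation}\label{couplz}
 \{\wh f_1,\{h,h'\}\}\in\Gamma,\quad\{\wh f_2,\wh k\}\in\chi,\quad
 \{h,-h'\}=\Phi_z\wh k
\end{equation}
for some $\{h,h'\},\wh k\in\cH^2$. The relations $\wt A_\chi(i\eps)$,
$\eps>0$, are the \emph{damped couplings} of $\Gamma$ and $\chi$.
\end{definition}

Each $\wt A_\chi(z)$ is an extension of $A$ in $\wt\sH$, and
$\wt A_\chi(0)$ is the coupling \eqref{coupl0}. Define a unitary operator
$N=(N_{jk})_{j,k=1}^2$ in $\wt\sH\oplus\cH^2$ by
\[
 N(x_1\oplus x_2,\,u\oplus v)=(x_1'\oplus x_2',\,s\oplus y),
\]
where $U(x_1\oplus u)=x_1'\oplus y$ and $V(x_2\oplus v)=x_2'\oplus s$.
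With $w=e^{iz}$ the last condition in \eqref{couplz} reads
\[
 h'+ih=w(-k'+ik),\qquad -k'-ik=w(h'-ih).
\]
Therefore
\begin{equation}\label{feed}
 \cC(\wt A_\chi(z))=\{\,\{x,x'\}:\,N(x,wq)=(x',q)
 \text{ for some }q\in\cH^2\,\},
\end{equation}
where $q=(-k'+ik)\oplus(h'-ih)$ in the notation of \eqref{couplz}. The unitarity of $N$ gives
\begin{equation}\label{energy}
 \|x\|^2-\|x'\|^2=(1-|w|^2)\|q\|^2.
\end{equation}
In particular, $\wt A_\chi(0)$ is symmetric.

\begin{proposition}\label{damp}
For $\IM z>0$ the relation $\wt A_\chi(z)$ is maximal accumulative, with
Cayley transform
\[
 F(w)=N_{11}+wN_{12}(I-wN_{22})^{-1}N_{21},\qquad w=e^{iz}.
\]
For almost every $\theta\in\dR$ the relations $\wt A_\chi(\theta+i\eps)$
converge as $\eps\downarrow0$.
\end{proposition}

\begin{proof}
For $|w|<1$ the equation in \eqref{feed} has the unique solution
$q=(I-wN_{22})^{-1}N_{21}x$, and $F(w)$ is a contraction by \eqref{energy}.
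A bounded holomorphic operator function in the unit disk has strong radial
limits almost everywhere \cite[Section~V.2]{SNF}.
\end{proof}

Thus convergence of the damped couplings means existence of the Abel limit
of $F$ at $w=1$. The next lemma controls this limit by approximate
solutions of \eqref{feed}.

\begin{lemma}\label{est}
If $N(x,p)=(x',p+e)$ and $0<r<1$, then
\[
 \|F(r)x-x'\|\le(1-r)^{1/2}\|p\|+(1-r)^{-1/2}\|e\|.
\]
In particular, if $\wt A_\chi(0)$ is selfadjoint, then
$\wt A_\chi(i\eps)\to\wt A_\chi(0)$.
\end{lemma}

\begin{proof}
Let $N(x,rq)=(F(r)x,q)$, and put $d=q-p-e$, $g=re-(1-r)p$. Subtraction
gives $N(0,rd+g)=(F(r)x-x',d)$. By the Cauchy-Schwarz inequality,
\[
 \|F(r)x-x'\|^2\le(r\|d\|+\|g\|)^2-\|d\|^2\le\frac{\|g\|^2}{1-r^2},
\]
which implies the estimate. For the last assertion take $e=0$.
\end{proof}

\subsection{Fredholm pairs and trace class perturbations}

The pair $\{\Gamma,\chi\}$ is called a \emph{Fredholm pair} if
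$I-V_{22}U_{22}$ is a Fredholm operator. This condition depends only on the
Weyl families. If $M(i),\tau(i)\in[\cH]$, it says that $M(i)+\tau(i)$ is
Fredholm, since then
\begin{equation}\label{fred}
 I-V_{22}U_{22}=2i(\tau(i)+i)^{-1}(M(i)+\tau(i))(M(i)+i)^{-1}.
\end{equation}
If $\Gamma$ is an ordinary boundary triplet, then $U_{12}$ is bounded below
by Lemma~\ref{Ulem}. Hence $\|U_{22}\|<1$, and $\{\Gamma,\chi\}$ is a
Fredholm pair for every $\chi$.

\begin{theorem}\label{alt}
Let $\chi_0$ be a boundary relation from $\sH_2^2$ to $\cH^2$. Then:
\begin{enumerate}
\item if $\{\Gamma,\chi_0\}$ is a Fredholm pair, then $\wt A_{\chi_0}(0)$
is selfadjoint, and it is the norm resolvent limit of
$\wt A_{\chi_0}(i\eps)$ as $\eps\downarrow0$;
\item if $\{\Gamma,\chi_0\}$ is not a Fredholm pair, then for every
selfadjoint extension $\wt A$ of $A$ in $\wt\sH$ and every $\eta>0$ there
is a boundary relation $\chi$ from $\sH_2^2$ to $\cH^2$ such that
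\[
 \varrho(\chi,\chi_0)<\eta\quad\text{and}\quad
 \wt A_\chi(i\eps)\to\wt A\quad(\eps\downarrow0).
\]
\end{enumerate}
\end{theorem}

Part (i) is the classical situation for Redheffer products, cf.\
\cite{KZSB}, and is included for contrast. Part (ii) is proved by summing finite rank perturbations, as in
the Weyl-von Neumann theorem. Some preparation is needed.

Fix $\wt A$ and put $W=\cC(\wt A)$. Since $W$ extends $\cC(A)$, it maps
$X:=\sN_{-i}\oplus\sH_2$ onto $\sN_i\oplus\sH_2$. A \emph{trajectory} on a
finite-dimensional Hilbert space $E$ is a quadruple $(\xi,\xi',u,y)$ of
linear maps $\xi,\xi':E\to\wt\sH$ and $u,y:E\to\cH$ such that
\[
 U(P_1\xi\oplus u)=P_1\xi'\oplus y.
\]
Sums of trajectories are trajectories, and so are their compositions from
the right with a linear map. With a trajectory associate the maps
\[
 a=P_2\xi\oplus y,\qquad b=P_2\xi'\oplus u,\qquad p=u\oplus y.
\]
For two trajectories, the second one marked by $+$, the unitarity of $U$
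yields
\begin{equation}\label{gram}
 b_+^*b-a_+^*a=(\xi_+')^*\xi'-\xi_+^*\xi.
\end{equation}
If $E\subset X$, with embedding $\iota:E\to\wt\sH$, and if
$\|\xi-\iota\|\le\delta$ and $\|\xi'-W\iota\|\le\delta$, the trajectory is
called a \emph{$\delta$-trajectory}.

Consider a $\delta$-trajectory and a unitary operator $V$ in $\sH_2\oplus\cH$, and write
$Va-b=e_0\oplus e$. Then $N(\xi,p)=(\xi'+e_0,\,p+(e\oplus0))$, so that
Lemma~\ref{est} gives
\begin{equation}\label{trajest}
 \|(F(r)-W)\uphar E\|\le2\delta+\frac{2\|Va-b\|}{(1-r)^{1/2}}
 +(1-r)^{1/2}\|p\|.
\end{equation}
Thus one trajectory controls $F(r)$ on an interval of values of $r$. The
point of the next lemma is estimate (ii), which makes the intervals of
successive trajectories overlap.

\begin{lemma}\label{step}
Let $V$ be unitary in $\sH_2\oplus\cH$ and assume that $I-V_{22}U_{22}$ is
not Fredholm. Let $E,E_+\subset X$ be finite-dimensional, let
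$0<\delta_+\le\delta\le1$, and let a $\delta$-trajectory on $E$ with $Va=b$
be given. Then for every sufficiently large $t$ there are a
$\delta_+$-trajectory on $E_+$ and a unitary operator $V_+$ such that:
\begin{enumerate}
\item $V_+a_+=b_+$ and $\|p_+\|\le2t$;
\item $\|V_+a-b\|\le13\,\delta/t$;
\item $V_+-V$ has finite rank and $\|V_+-V\|_1=O(1/t)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Almost invariant vectors.} The operator $V_{22}U_{22}$ is a
contraction, so $I-V_{22}U_{22}$ and its adjoint have the same kernel. As
this operator is not Fredholm, its kernel is infinite-dimensional or its
range is not closed. In both cases there is an orthonormal sequence $(z_j)$ with
$V_{22}U_{22}z_j-z_j\to0$. Since $U$ and $V$ are unitary, it follows that
\[
 U_{12}z_j\to0,\qquad V(0\oplus U_{22}z_j)-0\oplus z_j\to0.
\]
Mapping an orthonormal basis of $E_+$ to sufficiently remote members of this
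sequence, one obtains isometries $Z_t:E_+\to\cH$ such that, with
$\wt Z_t=0\oplus Z_t$ and $t\to\infty$,
\begin{equation}\label{Z}
 Z_t^*\to0\text{ strongly},\quad t\|U_{12}Z_t\|\to0,\quad
 t\|V(0\oplus U_{22}Z_t)-\wt Z_t\|\to0.
\end{equation}

\emph{Step 2. The new trajectory.} On $E_+\oplus E_+$ put
\[
 \phi(e_1\oplus e_2)=e_1,\quad\psi(e_1\oplus e_2)=We_2,\quad
 J=\phi^*\phi-\psi^*\psi=I\oplus(-I),
\]
where $\phi$ and $\psi$ are maps into $\wt\sH$. Let $\pi$ be the projection
onto the first copy of $E_+$, and let $\Delta e=e\oplus e$, $e\in E_+$. Let
$0<\sigma<1/3$. By Lemma~\ref{Ulem}\,(ii) the values of
$P_1\psi-U_{11}P_1\phi$ lie in $\cran U_{12}$. Hence there is a trajectory
$(\phi,\phi',\mu,\nu)$ on $E_+\oplus E_+$ with $\|\phi'-\psi\|<\sigma$. Add
to it the trajectory $t(0,U_{12}Z_t\pi,Z_t\pi,U_{22}Z_t\pi)$ and call the
sum $(\phi,\phi_t',\mu_t,\nu_t)$. By \eqref{Z}, $\|\phi_t'-\psi\|<\sigma$
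for large $t$. Then $G_t=\phi^*\phi-(\phi_t')^*\phi_t'$ is selfadjoint and
$\|JG_t-I\|\le3\sigma$.

Define $L_t=(JG_t)^{-1/2}$ by the binomial series. One has
$L_t^*=JL_tJ$, and therefore $L_t^*G_tL_t=J$. Moreover, $\|L_t-I\|\to0$ as
$\sigma\to0$, uniformly for large $t$. Put
\[
 (\xi_+,\xi_+',u_+,y_+)=(\phi,\phi_t',\mu_t,\nu_t)L_t\Delta,
 \qquad B_t=\pi L_t\Delta.
\]
Fix $\sigma$ so small that, for all large $t$, this is a
$\delta_+$-trajectory and $\|B_t-I\|\le1/3$. Since $\Delta^*J\Delta=0$, one has
$\xi_+^*\xi_+=(\xi_+')^*\xi_+'$, and \eqref{gram} gives
$a_+^*a_+=b_+^*b_+$. Furthermore,
\[
 u_+=tZ_tB_t+O(1),\qquad y_+=tU_{22}Z_tB_t+O(1),
\]
so that $\|p_+\|\le\frac43\sqrt2\,t+O(1)\le2t$ for large $t$.

\emph{Step 3. The new unitary operator.} Put $c=Va_+$, $d=b_+ +c$, and
$v=b_+-c$. By \eqref{Z} both $b_+$ and $c$ have the form
$t\wt Z_tB_t+O(1)$. Hence
\[
 v=O(1),\qquad d=2t\wt Z_tB_t+O(1),
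\]
and $\|de\|\ge t\|e\|$ for $e\in E_+$ and large $t$. The left inverse
$d^\dagger=(d^*d)^{-1}d^*$ satisfies $\|d^\dagger\|\le1/t$, and
$\Pi=dd^\dagger$ is an orthogonal projection. From $c^*c=b_+^*b_+$ one gets
$d^*v+v^*d=0$. Consequently the operator
\[
 K=(I-\Pi)vd^\dagger-(d^\dagger)^*v^*
 =vd^\dagger-(vd^\dagger)^*-(d^\dagger)^*(d^*v)d^\dagger
\]
satisfies $K^*=-K$ and $Kd=v$. The last equality means that
$(I+K)c=(I-K)b_+$. So
\[
 V_+=(I-K)^{-1}(I+K)V=V+2(I-K)^{-1}KV
\]
is unitary and $V_+a_+=b_+$. The rank of $K$ is at most $2\dim E_+$, and
$\|K\|=O(1/t)$. This proves (i) and (iii).

\emph{Step 4. The old trajectory.} Since $Va=b$ and
$\|(I-K)^{-1}\|\le1$,
\[
 \|V_+a-b\|\le2\|Kb\|\le2t^{-2}\|v\|\,\|d^*b\|+2t^{-1}\|v^*b\|.
\]
Here $d^*b=2tB_t^*\wt Z_t^*b+O(1)=o(t)$, because $b$ is a fixed map of
finite rank and $Z_t^*\to0$ strongly. By \eqref{gram},
\[
 v^*b=b_+^*b-a_+^*V^*Va=(\xi_+')^*\xi'-\xi_+^*\xi.
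\]
As $W$ is unitary, the norm of the right side is at most
$2(\delta+\delta_+ +\delta\delta_+)\le6\delta$. Thus
$\|V_+a-b\|\le(12\delta+o(1))/t$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
(i) Let $N$ be associated with $\chi_0$. The operator
$I-N_{22}=\left(\begin{smallmatrix}I&-V_{22}\\-U_{22}&I\end{smallmatrix}\right)$
is Fredholm. On its kernel the unitary operator $N$ acts as the identity.
This kernel therefore reduces $N$, and its removal changes neither $F$ nor
the relation \eqref{feed}. After the removal $I-N_{22}$ is boundedly
invertible. Hence $F$ is holomorphic at $w=1$ and
$F(1)=\cC(\wt A_{\chi_0}(0))$ is isometric. The same argument applied to
$N^*$ shows that $F(1)^*$ is isometric. Now use \eqref{cay}.

(ii) Assume that $\eta\le1$. Choose finite-dimensional subspaces
$\{0\}=E_0\subset E_1\subset\cdots$ whose union is dense in $X$, and put
$\delta_n=4^{-n}$. Start with $V^{(0)}=\cC(\cJ(\chi_0))$, $t_0=1$, and the
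zero trajectory on $E_0$. Finite rank perturbations preserve the hypothesis
of Lemma~\ref{step}. By induction one obtains numbers $t_{n+1}\ge t_n$,
unitary operators $V^{(n)}$, and $\delta_n$-trajectories on $E_n$ such that
\begin{gather*}
 V^{(n)}a_n=b_n,\qquad\|p_n\|\le2t_n,\qquad
 \|V^{(n+1)}a_n-b_n\|\le13\,\delta_n/t_{n+1},\\
 \|V^{(n+1)}-V^{(n)}\|_1\le\eta\,8^{-n-1}t_n^{-2}.
\end{gather*}
The operators $V^{(n)}$ converge in norm to a unitary operator $V$ with
$\|V-V^{(0)}\|_1<\eta$. Let $\chi$ and $F$ correspond to $V$. Since
$\|a_n\|\le2+\|p_n\|\le4t_n$ and
$\|V-V^{(n+1)}\|\le8^{-n-1}t_{n+1}^{-2}$, one has
\[
 \|Va_n-b_n\|\le14\,\delta_n/t_{n+1}.
\]
For each $r\in(0,1)$ there is $n=n(r)$ such that
\[
 2^{-n-1}t_{n+1}^{-1}\le(1-r)^{1/2}\le2^{-n}t_n^{-1},
\]
and $n(r)\to\infty$ as $r\uparrow1$. For this $n$ the estimate
\eqref{trajest} gives
\[
 \|(F(r)-W)\uphar E_n\|\le2\cdot4^{-n}+56\cdot2^{-n}+2\cdot2^{-n}
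 \le60\cdot2^{-n}.
\]
The operators $F(r)$ are contractions, so $F(r)\to W$ strongly on $X$. On
$\wt\sH\ominus X=\ran(A-i)$ both $F(r)$ and $W$ coincide with $\cC(A)$.
Hence $\wt A_\chi(i\eps)\to\wt A$.
\end{proof}

The following consequence shows that the exceptional set in
Proposition~\ref{damp} cannot be removed.

\begin{corollary}
Assume that $\{\Gamma,\chi_0\}$ is not a Fredholm pair. The complete metric
space $\{\chi:\,\varrho(\chi,\chi_0)<\infty\}$ contains a dense $G_\delta$
set of $\chi$ with the following property: every selfadjoint extension of
$A$ in $\wt\sH$ is the limit of $\wt A_\chi(i\eps_n)$ for some sequence
$\eps_n\downarrow0$.
\end{corollary}

\begin{proof}
No $\chi$ in this space forms a Fredholm pair with $\Gamma$. Take a countable
base for the strong topology on the contractions in $\wt\sH$. Let
$\mathcal O$ be a member of it which contains the Cayley transform of some
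selfadjoint extension of $A$, and let $m\in\mathbb N$. The set of $\chi$
with $F(r)\in\mathcal O$ for some $r>1-1/m$ is open, and it is dense by
Theorem~\ref{alt}\,(ii). Apply Baire's theorem.
\end{proof}

\subsection{The coupling theorem}

\begin{theorem}\label{main}
Let $A$ be a closed symmetric relation in $\sH_1$ and let $\Gamma$ be an
arbitrary boundary relation for $A^*$, with values in $\cH^2$ and domain
$T$. Then:
\begin{enumerate}
\item for every selfadjoint extension $\wt A$ of $A$ in $\sH_1\oplus\sH_2$
there is a boundary relation $\chi$ from $\sH_2^2$ to $\cH^2$ such that
$\wt A_\chi(i\eps)\to\wt A$ as $\eps\downarrow0$;
\item if $T$ is closed, then $\chi$ in {\rm(i)} can be chosen so that
$\wt A=\wt A_\chi(0)$;
\item if $T$ is not closed, then $A$ has a selfadjoint extension in
$\sH_1\oplus\sH_1$ which is not the closure of any coupling
$\wt A_\chi(0)$.
\end{enumerate}
\end{theorem}

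\begin{proof}
(ii) Let $W=\cC(\wt A)$ and consider the relation
\begin{equation}\label{Vdef}
\begin{split}
 V=\{\,\{x_2\oplus y,\,x_2'\oplus u\}:\ &U(x_1\oplus u)=x_1'\oplus y,\\
 &W(x_1\oplus x_2)=x_1'\oplus x_2'\ \text{ for some }x_1,x_1'\,\}.
\end{split}
\end{equation}
Since $U$ and $W$ are unitary, $V$ is the graph of an isometric operator,
whether or not $T$ is closed. If $T$ is closed, then $U_{12}^*$ is bounded
below on $\sN_i=\ran U_{12}$. Hence $U_{11}^*:\sN_i\to\sN_{-i}$ and its
adjoint $U_{11}:\sN_{-i}\to\sN_i$ have norm less than one. Consequently the equations
\[
 x_1=U_{11}^*P_1W(x_1\oplus x_2)+U_{21}^*y,\qquad
 x_1'=U_{11}P_1W^*(x_1'\oplus x_2')+U_{12}u
\]
have solutions $x_1\in\sN_{-i}$ and $x_1'\in\sN_i$ for arbitrary
$x_2\oplus y$ and $x_2'\oplus u$, respectively. The first equation shows
that $V$ is everywhere defined, and the second that it is surjective. So $V$
is unitary and defines a boundary relation $\chi$.

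For $x\in\wt\sH$ the pair $\{P_1x,P_1Wx\}$ belongs to $\cC(A^*)=\cC(T)$.
By \eqref{Vdef} and \eqref{feed}, $\wt A\subset\wt A_\chi(0)$. Equality
holds because $\wt A_\chi(0)$ is symmetric. Finally,
$\wt A_\chi(i\eps)\to\wt A$ by Lemma~\ref{est}.

(i) It remains to consider the case where $T$ is not closed. Then
$\ran U_{12}$ is not closed. As $U_{12}^*U_{12}=I-|U_{22}|^2$, the point $1$
is an accumulation point of the spectrum of $|U_{22}|$. Choose an orthonormal
sequence $z_j\perp\ker U_{22}$ with $|U_{22}|z_j-z_j\to0$. The partial
isometry in the polar decomposition of $U_{22}$ maps it to an orthonormal
sequence $(z_j')$ with $U_{22}z_j-z_j'\to0$. There is a unitary operator
$\Sigma$ in $\cH$ such that
\begin{equation}\label{Sigma}
 \Sigma z_{2j}'=z_{2j},\qquad j\in\mathbb N,
\end{equation}
since both subsequences have infinite-dimensional orthogonal complements.
Then $I-\Sigma U_{22}$ is not Fredholm. Apply Theorem~\ref{alt}\,(ii) to
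the boundary relation $\chi_0$ which corresponds to $I\oplus\Sigma$.

(iii) Let $U_{11}=|U_{11}^*|Y$ be the polar decomposition. Since
$U_{12}U_{12}^*=I-|U_{11}^*|^2$, the subspace $\ran U_{12}$ contains
$\ran(I-|U_{11}^*|)$. Hence it contains $\ran(Y-U_{11})$ and
$\ran(I-YY^*)=\ker U_{11}^*$. As $\ran U_{12}$ is not closed, there is a
unit vector $e\in\sN_i\setminus\ran U_{12}$ orthogonal to $\ker U_{11}^*$.
In $\sH_1\oplus\sH_1$ consider the unitary operator
\[
 W=\begin{pmatrix}I-2(\cdot,e)e&0\\0&I\end{pmatrix}
 \begin{pmatrix}Y&I-YY^*\\ I-Y^*Y&-Y^*\end{pmatrix}.
\]
It extends $\cC(A)$, because $Y=U_{11}$ on $\ran(A-i)$ and
$e\perp\ran(A+i)$. So $W=\cC(\wt A)$ for a selfadjoint extension $\wt A$ of
$A$. Modulo $\ran U_{12}$ the vector $P_1W(x_1\oplus x_2)-U_{11}x_1$ equals
$-2(x_1,Y^*e)e$. By Lemma~\ref{Ulem}\,(iii),
\begin{equation}\label{miss}
 \{x_1,P_1W(x_1\oplus x_2)\}\in\cC(T)\iff(x_1,Y^*e)=0.
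\end{equation}
Since $Y^*e\ne0$, the elements $\wh f_1\oplus\wh f_2\in\wt A$ with
$\wh f_1\in T$ form a proper closed subspace of $\wt A$. Any coupling
contained in $\wt A$ lies in this subspace.
\end{proof}

\begin{remark}
For an ordinary boundary triplet, \eqref{Vdef} is the Cayley transform of
the construction in \cite[Theorem~6.3]{DHMS09}, and Theorem~\ref{alt}\,(i)
gives the selfadjointness of all couplings proved there. Part (iii) is an
elementary exit space version of Calkin's observation mentioned in the
introduction.
\end{remark}

\section{Generalized resolvents and admissibility}\label{res}

\subsection{The general resolvent formula}

For a relation $\Theta$ in $\cH$ put
$A_\Theta=\{\wh f:\,\{\wh f,\wh h\}\in\Gamma\text{ for some }\wh h\in\Theta\}$.
For $\tau\in\wt R(\cH)$, $z\in\dC$, and $\lambda\in\dC_+$ define
\[
 \tau_z(\lambda)=\Phi_z[\tau(\lambda)],\qquad
 R^{\tau,z}_\lambda=(A_{-\tau_z(\lambda)}-\lambda)^{-1}.
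\]
For operator-valued $\tau$ this means
$\tau_{i\eps}=(\tau+i\tanh\eps)(I-i\tau\tanh\eps)^{-1}$. If $\tau$ is the
Weyl family of $\chi$, then the substitution $f_2'=\lambda f_2$ in
\eqref{couplz} gives the identity of relations
\begin{equation}\label{compr}
 R^{\tau,z}_\lambda=P_1(\wt A_\chi(z)-\lambda)^{-1}\uphar\sH_1.
\end{equation}
For an ordinary boundary triplet, $R_\lambda=R^{\tau,0}_\lambda$ is the
\v{S}traus form of \eqref{KN}; see \cite[Theorem~7.1]{DHMS09}.

\begin{theorem}\label{genres}
Let $\Gamma$ be an arbitrary boundary relation for $A^*$ with domain $T$.
Then:
\begin{enumerate}
\item for every $\tau\in\wt R(\cH)$ and $\IM z>0$ the function $R^{\tau,z}$
is a generalized resolvent of $A$, and for almost every $\theta\in\dR$ the
limit $\slim_{\eps\downarrow0}R^{\tau,\theta+i\eps}_\lambda$ exists for all
$\lambda\in\dC_+$;
\item a function $R$ is a generalized resolvent of $A$ if and only if there
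is $\tau\in\wt R(\cH)$ such that
\begin{equation}\label{abel}
 R_\lambda=\slim_{\eps\downarrow0}\,(A_{-\tau_{i\eps}(\lambda)}-\lambda)^{-1},
 \qquad\lambda\in\dC_+;
\end{equation}
\item a generalized resolvent $R$ is of the form $R^{\tau,0}$ if and only if
$\{R_\lambda g,g+\lambda R_\lambda g\}\in T$ for all $g\in\sH_1$,
$\lambda\in\dC_+$; all generalized resolvents are of this form if and only
if $T$ is closed;
\item if $\Gamma$ is an ordinary boundary triplet, then \eqref{abel} is a
bijective correspondence between $\wt R(\cH)$ and the generalized
resolvents; otherwise no generalized resolvent determines $\tau$ uniquely.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Realize $\tau$ as the Weyl family of a boundary relation $\chi$. The
relation $\wt A_\chi(z)$ is a maximal accumulative extension of $A$, so the
compression \eqref{compr} is holomorphic and satisfies \eqref{straus}. The
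limits exist by Proposition~\ref{damp}.

(ii) A limit \eqref{abel} is a generalized resolvent by (i) and the remark
following \eqref{straus}. The converse follows from
Theorem~\ref{main}\,(i) and \eqref{compr}.

(iii) The condition is clearly necessary. Assume that it holds, and let $R$
be generated by $\wt A$. Extend the isometric operator \eqref{Vdef} to a
unitary operator in $(\sH_2\oplus\ell^2)\oplus\cH$, and let $\chi$ and
$\tau$ correspond to this extension. Then $\wt A_\chi(0)$ contains every
$\wh f_1\oplus\wh f_2\in\wt A$ with $\wh f_1\in T$. Hence
$R_\lambda\subset R^{\tau,0}_\lambda$ by \eqref{compr}. The latter relation
is single-valued, as $\wt A_\chi(0)$ is symmetric, so equality holds. If
$T=A^*$, the condition is always satisfied. If $T$ is not closed, then
\eqref{miss} with $x_2=0$ shows that it fails at $\lambda=i$ for the
extension in Theorem~\ref{main}\,(iii).

(iv) For an ordinary boundary triplet the limit \eqref{abel} exists and
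equals $R^{\tau,0}_\lambda$ for every $\tau$, by Theorem~\ref{alt}\,(i).
Since $\Gamma$ is single-valued and surjective,
$-\tau(\lambda)=\Gamma(R_\lambda^{-1}+\lambda)$ is determined by $R$.

In the remaining cases it suffices to represent a given $\wt A$ by two
unitary operators $V$, $V'$ with $V_{22}\ne V'_{22}$, since $V_{22}$ is
determined by $\tau(i)$. If $T$ is not closed, change the sign of $\Sigma$
in \eqref{Sigma} on the orthogonal complement of $(z_{2j}')$. This gives
$\Sigma'$ with $\|\Sigma-\Sigma'\|=2$. Now apply Theorem~\ref{alt}\,(ii)
with $\eta=1$ to $I\oplus\Sigma$ and to $I\oplus\Sigma'$.

If $T$ is closed and $\mul\Gamma\ne\{0\}$, let $\Pi_0\neq0$ be the orthogonal
projection onto $0\oplus\ker U_{12}$. With $V$ as in \eqref{Vdef} put
$V'=(I-2\Pi_0)V$. For $u_0\in\ker U_{12}$ one has $V_{22}U_{22}u_0=u_0$ and
$V'_{22}U_{22}u_0=-u_0$. For given $x_1,x_1'$ the vector $u$ in
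\eqref{Vdef} can be taken orthogonal to $\ker U_{12}$. Hence the coupling
associated with $V'$ also contains $\wt A$, and so equals $\wt A$. Lemma~\ref{est} completes the proof.
\end{proof}

\subsection{Weyl functions with bounded values}

Let $\Gamma_0=\{\{\wh f,h\}:\{\wh f,\{h,h'\}\}\in\Gamma\}$ and assume that
\begin{equation}\label{B}
 \ran\Gamma_0=\cH,\qquad A_0:=\ker\Gamma_0\ \text{ is selfadjoint}.
\end{equation}
For single-valued $\Gamma$ these are the generalized boundary triplets of
\cite{DM95}. The following facts are known; see \cite{DHMS06} and
\cite[Section~4.3]{DHMS09}. Condition \eqref{B} holds if and only if
$M(\lambda)\in[\cH]$ for all nonreal $\lambda$. In this case the $\gamma$-field
$\gamma(\lambda)=\{\{h,f\}:\{\{f,\lambda f\},h\}\in\Gamma_0\}$ is a bounded
operator on $\cH$ with dense range in $\ker(A^*-\lambda)$, and
\begin{equation}\label{Mid}
\begin{split}
 \gamma(\lambda)&=(I+(\lambda-\mu)(A_0-\lambda)^{-1})\gamma(\mu),\\
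 M(\lambda)-M(\mu)^*&=(\lambda-\bar\mu)\gamma(\mu)^*\gamma(\lambda).
\end{split}
\end{equation}
By Green's identity, the elements $\{\{f,f'\},\{h,h'\}\}\in\Gamma$ with
$f'-\lambda f=g$ are given by
\begin{equation}\label{sol}
 f=(A_0-\lambda)^{-1}g+\gamma(\lambda)h,\quad
 h'=\gamma(\bar\lambda)^*g+M(\lambda)h,\qquad h\in\cH.
\end{equation}
Under \eqref{B} the rotation in \eqref{abel} can be replaced by a shift.

\begin{theorem}\label{bounded}
Assume \eqref{B}. A function $R$ is a generalized resolvent of $A$ if and
only if it admits the representation \eqref{KNeps} with some
$\tau\in\wt R(\cH)$. If $R$ is generated by $\wt A$, one may take for $\tau$
the Weyl family of any $\chi$ with $\wt A_\chi(i\eps)\to\wt A$.
\end{theorem}

\begin{proof}
For $\lambda\in\dC_+$ the relation $M(\lambda)+\tau(\lambda)$ is maximal
dissipative. Hence $D_\eps=(M(\lambda)+\tau(\lambda)+i\eps)^{-1}$ belongs to
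$[\cH]$ and is holomorphic in $\lambda$. By \eqref{sol},
\[
 R^\eps_\lambda:=(A_0-\lambda)^{-1}-\gamma(\lambda)D_\eps\gamma(\bar\lambda)^*
 =(A_{-(\tau(\lambda)+i\eps)}-\lambda)^{-1}.
\]
The relation $A_{-(\tau(\lambda)+i\eps)}$ extends $A$, and it is accumulative
by Green's identity. So $R^\eps$ satisfies \eqref{straus}, and every limit
\eqref{KNeps} is a generalized resolvent.

Conversely, let $R$ be generated by $\wt A$ and let
$\wt A_\chi(i\eps)\to\wt A$; such a $\chi$ exists by Theorem~\ref{main}. Fix
$g\in\sH_1$ and $\lambda\in\dC_+$. Let $\wh f_1\oplus\wh f_2$ be the element
of $\wt A_\chi(i\eps)$ with $f_1'-\lambda f_1=g$ and $f_2'=\lambda f_2$. Let
$\{h,h'\}$ and $\wh k=\{k,k'\}\in\tau(\lambda)$ be its boundary values in
\eqref{couplz}. All these vectors depend on $\eps$, and $f_1\to R_\lambda g$.

With $C=F(e^{-\eps})$ the vectors $x$ in \eqref{cay} converge. The strong
limit of $F(e^{-\eps})$ is unitary, so the left side of \eqref{energy} tends
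to zero. Since $2\|\wh k\|^2\le\|q\|^2$, it follows that
$\eps\|\wh k\|^2\to0$. Therefore
\[
 \{h,-h'\}-\{k,k'\}=(\Phi_{i\eps}-I)\wh k=o(\eps^{1/2}).
\]
In view of \eqref{sol},
\[
\begin{split}
 e&:=k'+(M(\lambda)+i\eps)k+\gamma(\bar\lambda)^*g\\
  &\phantom{:}=(k'+h')+M(\lambda)(k-h)+i\eps k=o(\eps^{1/2}).
\end{split}
\]
Put $m=D_\eps e$, so that $k=m-D_\eps\gamma(\bar\lambda)^*g$. By \eqref{Mid},
\[
 \IM\lambda\,\|\gamma(\lambda)m\|^2\le\IM(e,m)-\eps\|m\|^2
 \le\frac{\|e\|^2}{4\eps}\to0.
\]
Hence $f_1-R^\eps_\lambda g=\gamma(\lambda)(m+h-k)\to0$, which proves
\eqref{KNeps}.
\end{proof}

\begin{example}
Let $\Omega\subset\dR^n$, $n\ge2$, be a bounded domain with smooth boundary,
and let $A$ be the minimal operator of $-\Delta$ in $L^2(\Omega)$. On
$\{f\in H^{3/2}(\Omega):\Delta f\in L^2(\Omega)\}$ put
$\Gamma_0f=\partial_\nu f$ and $\Gamma_1f=f|_{\partial\Omega}$, where $\nu$
is the outward normal. This is a boundary relation with
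$\cH=L^2(\partial\Omega)$ which satisfies \eqref{B}, and
$\ran M(i)\subset H^1(\partial\Omega)$; see \cite[Example~1.6]{DHM}. Thus
$M(i)$ is compact.

Take $\sH_2=\{0\}$ and let $\chi_0$ have the Weyl family $\tau=0$, which
corresponds to the unitary operator $-I$. By \eqref{fred}, $\{\Gamma,\chi_0\}$ is
not a Fredholm pair. Let $\wt A$ be any selfadjoint extension of $A$ in
$L^2(\Omega)$, and let $0<\eta\le1$. Theorem~\ref{alt}\,(ii) provides a
unitary operator $V$ with $\|V+I\|_1<\eta$. Its Weyl family is the constant
$B=i(I+V)(I-V)^{-1}=B^*$, and $\|B\|_1<\eta$. By Theorem~\ref{bounded}, the
Laplacians with the boundary conditions
\[
 f|_{\partial\Omega}+(B+i\eps)\,\partial_\nu f=0
\]
converge to $\wt A$ in the strong resolvent sense as $\eps\downarrow0$.

These operators have compact resolvents, whereas the Kre\u{\i}n-von Neumann
extension of $A$ has an infinite-dimensional kernel. So the strong limit in
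\eqref{KNeps} cannot be replaced by a norm limit.
\end{example}

\subsection{Admissibility}

The criterion of Langer and Textorius \cite{LT}, which was derived by the
coupling method in \cite[Section~7.3]{DHMS09}, carries over to
\eqref{KNeps}. Recall that $\wt A$ is minimal if $\sH_1$ and the subspaces
$(\wt A-\lambda)^{-1}\sH_1$, $\lambda\in\dC\setminus\dR$, span $\wt\sH$.

\begin{corollary}
Let $A$ be an operator and assume \eqref{B}. Let $R$ be given by
\eqref{KNeps}, and let $\wt A$ be a minimal selfadjoint extension which
generates $R$. Then the strong limit
\[
 Q(\lambda)=M(\lambda)-\slim_{\eps\downarrow0}\,(M(\lambda)-M(i)^*)
 (M(\lambda)+\tau(\lambda)+i\eps)^{-1}(M(\lambda)-M(i))
\]
exists for $\lambda\in\dC_+$, and $\wt A$ is an operator if and only if
$(Q(iy)h,h)/y\to0$ as $y\uparrow\infty$ for all $h\in\cH$.
\end{corollary}

\begin{proof}
By \eqref{Mid} the outer factors are $(\lambda+i)\gamma(i)^*\gamma(\lambda)$
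and $(\lambda-i)\gamma(\bar\lambda)^*\gamma(i)$. So the limit exists by
\eqref{KNeps}, and another application of \eqref{Mid} gives
\[
 Q(\lambda)=\RE M(i)+\gamma(i)^*(\lambda+(\lambda^2+1)R_\lambda)\gamma(i).
\]
By the spectral theorem, $(Q(iy)h,h)/(iy)\to\|P\gamma(i)h\|^2$, where $P$ is
the orthogonal projection onto $\mul\wt A$. The condition therefore says that
$\mul\wt A\perp\sN_i$. It remains to show that this forces
$\mul\wt A=\{0\}$. Let $m\in\mul\wt A$ be orthogonal to $\sN_i$. Then
$P_1m=(A+i)f$ with $f\in\dom A$, and $0=\IM(m,f)=\|f\|^2$. Hence $m$ is
orthogonal to $\sH_1$. It is also orthogonal to $\dom\wt A$, and so $m=0$ by
minimality.
\end{proof}

\end{document}
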